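\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fF}{\mathfrak{F}}

\title{\bf The Minimax Cost of Robustness to a Misspecified Interference Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analyst of a network experiment may hold $M$ candidate interference networks without knowing which is correct. Weinstein and Nevo showed that causal effects can then be estimated without bias from the units whose exposure is the same under every candidate. Their estimator can be undefined, and its variance can grow exponentially in $M$. We determine how much of this cost is necessary.

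We give an estimator that compares only two networks at a time. For any exposure mapping, and without any positivity assumption, it is minimax up to a factor depending only on $\log M$ and on the dependence between exposures. For threshold exposures under fair coin assignment, with $n$ units, degrees at most $d$ and single-network exposure probabilities at least $p$, the worst-case minimax mean squared error is $\min\{1,d\log(10M)/(np)\}$ up to universal constants. For spillover and overall effects, no choice of design removes the logarithm. Exact unbiasedness is much more expensive: at bounded degree, the best unbiased estimator has worst-case variance of order $M^2/n$.
\end{abstract}

\section{Introduction}

Estimating causal effects under interference usually requires a network that records whose treatment can affect whom. A study often produces several such networks. The school experiment of \citet{paluck}, for example, asked two friendship questions at two times. Choices about reciprocity and about the number of nominations to keep multiply these four networks further.

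\citet[Theorem 2]{wn} showed that the analyst need not choose. Their network-misspecification-robust (NMR) estimator keeps the units whose exposure agrees under all $M$ candidates, and it is unbiased if any one candidate is correct. Such units become scarce as candidates are added. Weinstein and Nevo examine the resulting loss of precision by simulation, and their asymptotic theory keeps $M$ fixed.

We find the optimal dependence on $M$. Table~\ref{tab} shows the answer for the threshold exposure mapping used in their simulations. The exponential cost can be lowered to a quadratic one while keeping unbiasedness, and no further (Theorem~\ref{thm:unb}). If bias is allowed, the cost is logarithmic (Theorem~\ref{thm:rate}). At bounded degree, effects can therefore be estimated consistently from any $e^{o(n)}$ candidates.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Estimator & Worst-case mean squared error\\
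\midrule
NMR estimator & at least $2^{dM}/(2n)$\\
Best unbiased estimator & of order $d2^dM^2/n$\\
Best estimator & of order $\min\{1,\;d2^d\log(10M)/n\}$\\
\bottomrule
\end{tabular}
\caption{Threshold exposures, fair coin assignment, outcomes in $[-1,1]$, and $M$ candidates of degree at most $d$ that each satisfy positivity. The first two rows assume $2dM\le n$.}
\label{tab}
\end{table}

The method is not tied to one exposure mapping. Theorem~\ref{thm:mod} bounds the minimax error of an arbitrary mapping and collection from both sides, by a quantity computed from pairs of networks. When $M$ and the dependence between units are bounded, it gives the optimal rate for each individual collection, and a necessary and sufficient condition for consistent estimation.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:setup} describes the model. Section~\ref{sec:unb} treats unbiased estimation. Section~\ref{sec:pair} gives the pairwise estimator and its optimality, and Section~\ref{sec:disc} states what remains open. The proofs are in the Appendix.

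\section{Related literature}\label{sec:lit}

The closest work is \citet{wn}, whose model we adopt. It builds on the exposure mapping framework of \citet{as}. \citet{lwl} also consider several candidate graphs. In a low-rank random graph model with smooth outcomes, they use the union of the candidates to estimate the average indirect effect consistently. \citet{shankar} estimate the global effect from supersets of the neighborhoods, and \citet{belloni} adapt to an unknown radius of interference. \citet{savje} and \citet{schroder} study misspecified exposure mappings. \citet{gao} show that exposure models admit no uniformly consistent specification test. Our estimator does not need to identify the correct network.

\citet{khs} and \citet{ka} develop design-based minimax theory for a single correct network, including lower bounds from priors on the potential outcomes. Karwa and Airoldi also show that unbiasedness can change the minimax rate. Our question is how the risk depends on the number of candidates. The unbiased weights in Section~\ref{sec:unb} apply the constructions of \citet{cortez} and \citet{hsw}.

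Our upper bounds adapt ideas from the estimation of linear functionals. The link between a modulus of continuity and linear estimators is classical \citep{donoho}, and \citet{cailow} extended the theory to finite unions of convex sets in Gaussian models. The min--max combination of pairwise estimators, with its logarithmic cost, is taken from \citet{jn}. Those results do not cover our model, in which the outcomes are fixed functions of one random assignment. The lower bounds use the second moment method for mixtures \citep{ingster}. One step bounds a permutation mixture by elementary symmetric polynomials, as in \citet{han}.

\section{Notations, assumptions and causal estimands}\label{sec:setup}

\subsection{Setup}

There are $n$ units. The treatment vector $Z=(Z_1,\dots,Z_n)$ takes finitely many values and has a known law, the \emph{design}. A network $A$ is a symmetric binary matrix with zero diagonal and rows $A_i$. Let $\cN_i(A)$ consist of $i$ and its neighbors. An exposure mapping $f$ assigns unit $i$ the exposure $C_i^A=f(Z,A_i)$ in a finite set $\mathcal C$. The mapping may vary with $i$, and it depends on $Z$ only through the treatments in $\cN_i(A)$. Put $p_i^{(A)}(c)=\Pr(C_i^A=c)$. The network satisfies \emph{positivity} if all these probabilities are positive.

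The potential outcomes form a fixed table $y=(y_i(c))$ in $\cY=[-1,1]^{n\times|\mathcal C|}$. For outcomes bounded by $\kappa$, all root mean squared errors below are multiplied by $\kappa$. Write $y^A=(y_i(C_i^A))_{i\le n}$. The analyst holds a collection $\cA$ of at most $M$ networks and observes $Z$ and $Y=y^{A^*}$. The correct network $A^*$ is unknown, and it belongs to $\cA$ unless we say otherwise.

For random vectors of length $n$, let $\langle v,w\rangle=n^{-1}\sum_i\E[v_iw_i]$ and $\|v\|^2=\langle v,v\rangle$. The symbols $\gtrsim$ and $\asymp$ hide only universal constants.

\begin{definition}[Threshold class]
For binary treatments and $\nu_i\in[0,1)$, the \emph{threshold mapping} is
\[
f(z,A_i)=c_{z_iu},\qquad u=\I\Big\{\sum_jA_{ij}z_j>\nu_i\sum_jA_{ij}\Big\}.
\]
Let $\fF(n,M,d,p)$ be the set of pairs $(f,\cA)$ in which $f$ is a threshold mapping, $|\cA|\le M$, and each network in $\cA$ has degrees at most $d$ and all exposure probabilities at least $p$ under independent fair coin assignment. The parameters are \emph{admissible} if $n$ is even, $M\ge1$, $1\le d\le n/2$ and $2^{-d-1}\le p\le1/4$.
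\end{definition}

This is the whole range of $p$. There are four exposure levels, and a positive exposure probability is at least $2^{-d-1}$. In particular, taking $p=2^{-d-1}$ imposes only positivity.

\subsection{Dependence between exposures}

Our condition on the design involves two networks at a time.

\begin{assumption}[Local dependence]\label{ass}
There is $D\ge1$ such that, for all $A,B\in\cA$ and all real $g_1,\dots,g_n$ with $g_i$ a function of $(C_i^A,C_i^B)$,
\[
\E\exp\Big(\sum_ig_i\Big)\le\prod_i\big(\E e^{Dg_i}\big)^{1/D}.
\]
\end{assumption}

\begin{lemma}\label{lem:D}
If all degrees are at most $d$, Assumption~\ref{ass} holds with $D=2d+1$ for independent treatments and with $D=4d+2$ for complete randomization. For any design, it holds with $D=\Delta+1$ if, for each $A,B$, the variables $(C_i^A,C_i^B)$ have a dependency graph of maximum degree at most $\Delta$.
\end{lemma}

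Here a dependency graph is one in which the variables at any set of pairwise non-adjacent vertices are mutually independent.

\subsection{Causal estimands}

Fix two distinct exposures $c,c'$. The effect of interest is $\tau=\tau(y)=n^{-1}\sum_i\{y_i(c)-y_i(c')\}$. The minimax error $R(\cA)$ is defined by
\[
R(\cA)^2=\inf_T\max_{A\in\cA}\sup_{y\in\cY}\E\big[\{T(Z,y^A)-\tau(y)\}^2\big],
\]
where $T$ ranges over all estimators. We write $R_{\rm u}(\cA)$ when $T$ is required to be unbiased for every $A\in\cA$ and $y\in\cY$. Linearity is not required in either case.

\section{Cost of requiring unbiasedness}\label{sec:unb}

Let $I_i(c)$ indicate that $C_i^A=c$ for all $A\in\cA$, and let $p_i^{(\cA)}(c)=\E I_i(c)$. The NMR estimator is
\[
\frac1n\sum_i\bigg\{\frac{I_i(c)}{p_i^{(\cA)}(c)}-\frac{I_i(c')}{p_i^{(\cA)}(c')}\bigg\}Y_i .
\]
It is defined when all the denominators are positive, a condition we call \emph{joint positivity}. This condition is implicit in Theorem 2 of \citet{wn}. Positivity of each network cannot replace it.

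\begin{example}[Matched pairs]\label{ex}
Divide the units into groups $\{1,1',2,2'\}$. Independently treat one random member of each pair $\{1,1'\}$ and $\{2,2'\}$. Let $A$ have edges $12$ and $1'2'$, and let $B$ have edges $12'$ and $1'2$. Every threshold exposure has probability $1/4$ under either network. If $y_i(c_{zu})=2u-1$, then $(A,y)$ and $(B,-y)$ always produce the same data, although their contrasts between $c_{01}$ and $c_{00}$ are $2$ and $-2$. No estimator is unbiased or consistent in both cases.
\end{example}

For threshold mappings under independent assignment, positivity does imply joint positivity: giving unit $i$ treatment $z$ and all its candidate neighbors treatment $u$ produces $c_{zu}$ under every candidate when treatment probabilities lie in $(0,1)$. The difficulty is then the variance.

\begin{theorem}[Unbiased estimation]\label{thm:unb}
\leavevmode
\begin{enumerate}
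\item[(a)] Let the treatments be binary and independent, with probabilities in $[\pi,1-\pi]$ for some $\pi>0$. Let $f$ be any mapping and let all degrees be at most $d$. Under joint positivity,
\[
R_{\rm u}(\cA)^2\le\frac{4M(Md+1)}{\pi^{d+1}n}.
\]
\item[(b)] For admissible parameters with $2dM\le n$, under fair coin assignment,
\[
\sup_{\fF(n,M,d,p)}R_{\rm u}(\cA)^2\gtrsim\frac{dM^2}{np}.
\]
When $p=2^{-d-1}$, this supremum is of order $d2^dM^2/n$, whereas the worst-case variance of the NMR estimator is at least $2^{dM}/(2n)$.
\end{enumerate}
\end{theorem}

Thus, at bounded degree, no unbiased estimator has uniformly vanishing variance once $M$ is of order $\sqrt n$. This is why we allow bias in the next section.

\section{Pairwise network-misspecification-robust estimator}\label{sec:pair}

For each unordered pair $A,B\in\cA$, including $A=B$, take an estimator $\hat\tau_{AB}=\hat\tau_{BA}$ that is accurate when either network is correct. Combine these into
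\begin{equation}\label{eq:est}
\hat\tau=\frac12\Big(\min_A\max_B\hat\tau_{AB}+\max_A\min_B\hat\tau_{AB}\Big).
\end{equation}
For any $A_0\in\cA$ we have $\min_A\hat\tau_{AA_0}\le\min_A\max_B\hat\tau_{AB}\le\max_B\hat\tau_{A_0B}$. By symmetry, the second term of \eqref{eq:est} lies between the same limits. Hence
\begin{equation}\label{eq:sand}
|\hat\tau-\tau|\le\max_{B\in\cA}|\hat\tau_{A_0B}-\tau|\qquad\text{for every }A_0\in\cA .
\end{equation}
Taking $A_0=A^*$ shows that only the pairs containing the correct network matter. We use linear estimators $\hat\tau_{AB}=n^{-1}\sum_iw_i^{AB}Y_i$, with $w_i^{AB}$ a function of $(C_i^A,C_i^B)$.

\subsection{Arbitrary exposure mappings}

The following quantity measures how far apart two effects can be when the observed outcomes are close.

\begin{definition}[Pairwise modulus]
For $\delta\ge0$, let
\[
\omega(\delta)=\max\big\{\tau(y)-\tau(x):\ A,B\in\cA,\ y,x\in\cY,\ \|y^A-x^B\|\le\delta\big\}.
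\]
\end{definition}

The modulus is nondecreasing. Rescaling $y$ and $x$ shows that
\begin{equation}\label{eq:scale}
\omega(t\delta)\le\max(1,t)\,\omega(\delta),\qquad t\ge0 .
\end{equation}
Also $\omega(\delta)\ge\min(1,\delta)$, as one sees by setting $y_i(c)=\min(1,\delta)$ and all other entries of $y$ and $x$ to zero.

Put $\delta_n=\sqrt{D\log(10M)/n}$ and $\lambda=\omega(\delta_n)/\delta_n^2$. Fix an order for each pair, and define its weights by
\begin{equation}\label{eq:qp}
(\bar y,\bar x)\in\operatorname*{arg\,max}_{y,x\in\cY}\Big\{\tau(y)-\tau(x)-\frac\lambda2\|y^A-x^B\|^2\Big\},
\qquad w^{AB}=\lambda(\bar y^A-\bar x^B).
\end{equation}
Given $\lambda$, this separates into one concave quadratic program per unit, in $2|\mathcal C|$ variables. It uses only the joint law of that unit's two exposures.

\begin{theorem}[Minimax error of a given collection]\label{thm:mod}
For every exposure mapping and collection, under Assumption~\ref{ass},
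\[
\frac1{14}\,\omega\Big(\frac1{\sqrt n}\Big)\ \le\ R(\cA)\ \le\ 4\,\omega\bigg(\sqrt{\frac{D\log(10M)}n}\bigg).
\]
The estimator \eqref{eq:est} with weights \eqref{eq:qp} satisfies the upper bound. The lower bound holds for every design.
\end{theorem}

No positivity is assumed. By \eqref{eq:scale}, the two bounds differ by a factor of at most $56\sqrt{D\log(10M)}$. Along any sequence of populations with $M$ and $D$ bounded, the estimator is therefore minimax up to a constant. Uniform consistency in mean square is then possible if and only if $\omega(n^{-1/2})\to0$. This condition fails in Example~\ref{ex}, where $\omega(0)=4$.

\subsection{Threshold exposure mappings}

For threshold mappings and independent treatments, there are weights in closed form that need only the positivity of each network. Fix $i$, $A$, $B$ and an exposure $c_{zu}$. Put $e_1=c_{zu}$ and $e_0=c_{z,1-u}$, and for $j,k\in\{0,1\}$ let
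\[
I_{jk}=\I\{C_i^A=e_j,\ C_i^B=e_k\},\qquad P_{jk}=\E I_{jk},\qquad
s=\frac{P_{10}P_{01}}{p_i^{(A)}(e_1)\,p_i^{(B)}(e_1)}.
\]
Define
\begin{equation}\label{eq:closed}
W_i(c_{zu})=(1-s)\frac{I_{11}}{P_{11}}+s\Big(\frac{I_{10}}{P_{10}}+\frac{I_{01}}{P_{01}}-\frac{I_{00}}{P_{00}}\Big),
\qquad w_i^{AB}=W_i(c)-W_i(c'),
\end{equation}
where the second term of $W_i$ is omitted if $s=0$. The ratio $I_{11}/P_{11}$ is the NMR weight for two networks. The second term also uses the units on which the networks disagree. Whichever network is correct, one disagreement cell reveals $y_i(e_1)$ and the other reveals $y_i(e_0)$. The last ratio cancels the latter in expectation.

\begin{proposition}\label{prop:closed}
Let $f$ be a threshold mapping and let the treatments be independent. Suppose that each $A\in\cA$ has degrees at most $d$ and $p_i^{(A)}(c),p_i^{(A)}(c')\ge p>0$ for all $i$. Let $\ell\ge\log(10M)$, put $r=\sqrt{50(2d+1)\ell/(np)}$, and suppose $r\le10$. Use the weights \eqref{eq:closed}.
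\begin{enumerate}
\item[(a)] The estimator $\hat\tau_{AB}$ is unbiased whenever $A$ or $B$ is correct.
\item[(b)] If $A^*\in\cA$, then $\E(\hat\tau-\tau)^2\le r^2$ and $\Pr(|\hat\tau-\tau|>r)\le2Me^{-\ell}$.
\item[(c)] If $A^*$ is any network that differs from some member of $\cA$ in at most $\eta n$ rows, then $\{\E(\hat\tau-\tau)^2\}^{1/2}\le12\eta+3r$.
\end{enumerate}
\end{proposition}

Part (b) gives finite-sample confidence intervals, and part (c) covers the case in which every candidate is wrong. The next theorem shows that the rate is optimal in all four parameters at once.

\begin{theorem}[Optimal rate]\label{thm:rate}
For all admissible parameters and any two distinct exposures, under fair coin assignment,
\[
\sup_{\fF(n,M,d,p)}R(\cA)^2\ \asymp\ \min\Big\{1,\ \frac{d\log(10M)}{np}\Big\}.
\]
\end{theorem}

Estimation that is uniformly consistent over this class is thus possible exactly when $d\log(10M)=o(np)$.

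Both bounds in Theorem~\ref{thm:mod} are attained up to constants. On $\fF(n,M,d,p)$, the weights \eqref{eq:closed} are unbiased and have norm at most $\sqrt{8/p}$ (Appendix~\ref{app:closed}), so $\omega(\delta)\le\min\{4,\delta\sqrt{8/p}\}$. The hardest collections in Theorem~\ref{thm:rate} therefore attain the upper bound. For the lower bound, split the units into groups of four, let each group carry either of two perfect matchings, and use fair coins. There are $2^{n/4}$ candidates, but the groups are independent and the joint exposure probabilities are $1/8$. The NMR estimator then gives $R(\cA)\asymp\omega(n^{-1/2})\asymp n^{-1/2}$.

\subsection{The role of the design}

An experimenter who knows $\cA$ in advance might hope to avoid the logarithm by tailoring the design to it. In general this is impossible.

\begin{theorem}[All designs]\label{thm:design}
Let $(n,M,d,1/4)$ be admissible, and let $c=c_{zu}$ and $c'=c_{z'u'}$ with $u\ne u'$. There is $(f,\cA)\in\fF(n,M,d,1/4)$ such that, under every design on $\{0,1\}^n$,
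\[
R(\cA)^2\gtrsim\min\{1,\ d\log(10M)/n\}.
\]
\end{theorem}

By Theorem~\ref{thm:rate}, fair coins are an optimal design for this collection up to a constant. In the other direction, the logarithmic bound needs some restriction on the design. Without one, the sharp cost of passing from two candidates to $M$ is linear.

\begin{proposition}\label{prop:any}
Let $R_2=\max_{A,B\in\cA}R(\{A,B\})$. For every mapping and design, $R_2^2\le R(\cA)^2\le MR_2^2$. For every $M\ge2$ and even $n\ge M^2$, there are a treatment space, a mapping, a design and $M$ networks with $R(\cA)^2\ge MR_2^2/3$.
\end{proposition}

\section{Discussion}\label{sec:disc}

Under local dependence, protection against $M$ candidate networks costs at most a factor of order $\log M$ in mean squared error, relative to the hardest pair. The faster growth of the NMR variance has two sources. Requiring all candidates to agree makes it exponential, and requiring exact unbiasedness keeps it at least quadratic in the worst case.

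Several questions remain. When $M$ or $D$ grows, Theorem~\ref{thm:mod} does not locate a particular collection between its two bounds. For unbiased estimation with $p$ much larger than $2^{-d}$, our bounds have the same dependence on $M$ and $n$ but differ by a factor of order $p2^d$. We have not optimized constants or studied the estimator numerically, and the intervals in Proposition~\ref{prop:closed} will be conservative. Finally, \eqref{eq:est} is not linear, and we claim no normal limit for it.

\appendix
\section{Proofs}

A \emph{sign} is a random variable with values in $\{-1,1\}$. Priors are always independent of $Z$. We use the standard bounds $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ and $\mathrm{KL}\le\chi^2$.

\subsection{Proof of Lemma~\ref{lem:D}}

The variable $g_i$ depends on the treatments in $S_i=\cN_i(A)\cup\cN_i(B)$. By symmetry of the networks, each unit belongs to at most $2d+1$ of these sets. The inequality of \citet{finner} states that $\E\prod_iF_i\le\prod_i(\E F_i^D)^{1/D}$ for nonnegative functions of independent variables, provided each variable enters at most $D$ of the functions. This proves the first claim. For a dependency graph, color it properly with $\Delta+1$ colors and apply H\"older's inequality to the color classes, as in \citet{janson}.

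For complete randomization we use the argument of \citet{barthe}. Here $Z$ is uniform on the rearrangements of a fixed vector. Let $z^{jk}$ be $z$ with two coordinates exchanged, and let $\mathcal LF(z)=\sum_{j<k}\{F(z^{jk})-F(z)\}$. On this state space, $\mathcal L$ preserves the functions of the coordinates in $S_i$. Hence $F_i=e^{t\mathcal L}(e^{Dg_i})$ is a positive function of those coordinates. Put $\Phi=\prod_iF_i^{1/D}$ with $D=4d+2$. One exchange changes at most $D$ of the $F_i$, so the arithmetic--geometric mean inequality gives
\[
\partial_t\Phi(z)=\Phi(z)\sum_{j<k}\frac1D\sum_i\Big\{\frac{F_i(z^{jk})}{F_i(z)}-1\Big\}\ge\mathcal L\Phi(z).
\]
Since $\E\mathcal L\Phi=0$, the mean of $\Phi$ is nondecreasing in $t$. Comparing $t=0$ with $t\to\infty$ proves the claim. \qed

\subsection{Two general lemmas}

\begin{lemma}\label{lem:max}
Suppose Assumption~\ref{ass} holds. Fix $A\in\cA$ and $\ell,\rho>0$, and put $\delta^2=D\ell/n$. For each $B\in\cA$, let $X_i^B$ be a function of $(C_i^A,C_i^B)$, with $\|X^B\|\le\rho/\delta$ and $|X_i^B|\le2\rho/\delta^2$. Let $G=\max_B|n^{-1}\sum_i(X_i^B-\E X_i^B)|$. Then $\Pr(G>5\rho/2)\le2Me^{-\ell}$. If $\ell\ge\log(10M)$, then also $(\E G^2)^{1/2}\le5\rho/2$.
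\end{lemma}

\begin{proof}
Put $s=\ell/(2\rho)$, so that $|sDX_i^B/n|\le1$. If $|V|\le1$, the bound $e^v\le1+v+v^2$ on $[-1,1]$ gives $\E e^{V-\E V}\le e^{\E V^2}$. Assumption~\ref{ass} therefore yields
\[
\E\exp\Big\{\pm\frac sn\sum_i(X_i^B-\E X_i^B)\Big\}\le\exp\big(s^2D\|X^B\|^2/n\big)\le e^{\ell/4}.
\]
Hence $\Pr\{sG>\ell/4+\log(2M)+v\}\le e^{-v}$ for every real $v$. Taking $v=\ell-\log(2M)$ gives the tail bound. Integrating over $v\ge0$ gives $s(\E G^2)^{1/2}\le\ell/4+\log(2M)+\sqrt2$. This is at most $5\ell/4$ when $\ell\ge\log(10M)$.
\end{proof}

\begin{lemma}\label{lem:two}
Consider two priors on $\cA\times\cY$. Suppose that the prior means of $\tau$ differ by $\Gamma$, that both prior variances are at most $2R(\cA)^2$, and that the two laws of $(Z,Y)$ are within $1/2$ in total variation. Then $R(\cA)\ge\Gamma/7$.
\end{lemma}

\begin{proof}
Let $m_0,m_1$ be the prior means and $Q_0,Q_1$ the laws of the data. Let $T$ have worst-case root mean squared error $r\ge R(\cA)$. The triangle inequality gives $\E_j(T-m_j)^2\le(1+\sqrt2)^2r^2$. On the other hand,
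\[
\E_0(T-m_0)^2+\E_1(T-m_1)^2\ge\frac{\Gamma^2}2\int\min(dQ_0,dQ_1)\ge\frac{\Gamma^2}4 .
\]
The claim follows because $\sqrt8(1+\sqrt2)<7$.
\end{proof}

\subsection{Block networks}\label{app:block}

Let $k$ and $K$ be integers with $d/2\le k\le d$ and $n/2\le2kK\le n$. Form $K$ left blocks and $K$ right blocks of $k$ units each, and join the remaining units in disjoint pairs. For a permutation $\sigma$ of $\{1,\dots,K\}$, the network $A^\sigma$ also joins every unit of left block $b$ to every unit of right block $\sigma(b)$.

All units have the same threshold $\nu$. Let $U_b$ indicate that the treated fraction of right block $b$ exceeds $\nu$. Under $A^\sigma$, a unit $i$ in left block $b$ has exposure $c_{Z_i,U_{\sigma(b)}}$. Write $c=c_{zu}$.

\begin{lemma}\label{lem:bin}
For admissible parameters, $k$ and $\nu$ can be chosen so that $q=\Pr(U_b=u)$ satisfies $2p\le q\le\min(6p,1/2)$ under fair coin assignment.
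\end{lemma}

\begin{proof}
If $p>1/12$, take the largest odd $k\le d$ and $\nu=1/2$, so that $q=1/2$.

Suppose $p\le1/12$. Let $F_k$ be the distribution function of the $\mathrm{Bin}(k,1/2)$ law, and put $k_0=\lceil d/2\rceil$. Let $t$ be the largest integer with $F_d(t)\le6p$. It is nonnegative because $2^{-d}\le2p$. If $d$ coins show at most $t+1$ heads, then the first $k_0$ show at most $t$ or the others show none. Thus
\[
6p<F_d(t+1)\le F_{k_0}(t)+2^{-(d-k_0)}\le3F_{k_0}(t).
\]
Take the largest $k\in[k_0,d]$ with $F_k(t)\ge2p$. If $k=d$, then $F_k(t)\le6p$. Otherwise $F_k(t)\le2F_{k+1}(t)<4p$. In both cases $F_k(t)\le1/2$, so $t<k$. We obtain $q=F_k(t)$ by taking $\nu=t/k$ if $u=0$, and $\nu=(k-t-1)/k$ if $u=1$.
\end{proof}

With this choice, each exposure probability is $q/2$, $(1-q)/2$ or $1/4$. Any $M$ block networks therefore give a member of $\fF(n,M,d,p)$. The variables $X_b=\I\{U_b=u\}-q$ are independent, with mean zero and variance $q(1-q)$.

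Given signs $\xi_b(0),\xi_b(1)$, set $y_i(c_{zv})=\xi_b(v)$ for $i$ in left block $b$ and $v\in\{0,1\}$. Set all other potential outcomes to zero. Then
\begin{equation}\label{eq:blocktau}
\tau=\frac kn\sum_b\{\xi_b(u)-\iota\,\xi_b(1-u)\},\qquad \iota=\I\{c'=c_{z,1-u}\}.
\end{equation}
Under $A^\sigma$, put $O_b=\xi_b(U_{\sigma(b)})$. The data are a function of $(Z,O)$, and this function does not depend on $\sigma$. In proving lower bounds we may therefore reveal $(Z,O)$ to the estimator. Finally, if $\E\xi_b(v)=\epsilon(\I\{v=u\}-q)$, then
\begin{equation}\label{eq:slope}
\E\tau=\gamma\epsilon,\qquad \gamma=\frac{kK}n(1-q+\iota q)\ge\frac18 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:unb}}

\paragraph{Part (a).}
Let $\psi_j(Z)$ be $Z_j$ standardized to mean zero and variance one. The products $\psi_S=\prod_{j\in S}\psi_j$ form an orthonormal basis. Let $\mathcal S_i$ consist of the sets contained in $\cN_i(A)$ for some $A\in\cA$. By joint positivity, some assignment $a$ gives unit $i$ exposure $c$ under every candidate. Put
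\[
V_i(c)=\sum_{S\in\mathcal S_i}\psi_S(a)\psi_S(Z).
\]
Then $\E[V_i(c)g(Z)]=g(a)$ for every $g$ in the span of $\{\psi_S:S\in\mathcal S_i\}$. This span contains $y_i(C_i^A)$ for each $A\in\cA$, so $\E[V_i(c)Y_i]=y_i(c)$. Since $1+\psi_j(a)^2=1/\Pr(Z_j=a_j)$,
\[
\E V_i(c)^2\le\sum_{A\in\cA}\prod_{j\in\cN_i(A)}\{1+\psi_j(a)^2\}\le M\pi^{-d-1}.
\]
Define $V_i(c')$ in the same way and put $w_i=V_i(c)-V_i(c')$. Then $n^{-1}\sum_iw_iY_i$ is unbiased, and $\E w_i^2\le4M\pi^{-d-1}$.

Each treatment enters at most $Md+1$ of the variables $w_iY_i$. Each nonconstant $\psi_S$ therefore occurs in at most $Md+1$ of their expansions. Parseval's identity and Cauchy--Schwarz give $\operatorname{Var}(\sum_iw_iY_i)\le(Md+1)\sum_i\E w_i^2$, which proves (a).

\paragraph{Part (b).}
Take $k$ and $\nu$ from Lemma~\ref{lem:bin}, and put $J=\lfloor n/(2kM)\rfloor\ge1$ and $K=JM$. Index the blocks by $(j,b)$, with $j\le J$ and $b\in\mathbb Z/M\mathbb Z$. For $m\in\mathbb Z/M\mathbb Z$, candidate $m$ joins left block $(j,b)$ to right block $(j,b+m)$.

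Draw $\theta_1,\dots,\theta_J$ independently from the density $\phi(\theta)=30(1/4-\theta^2)^2$ on $[-1/2,1/2]$. This density has mean zero, vanishes at the endpoints, and satisfies $\int(\phi')^2/\phi=40$. Given $\theta$, let the $\xi_{jb}(v)$ be independent signs with means $\theta_j+\epsilon(\I\{v=u\}-q)$, where $|\epsilon|\le1/2$.

Let $T$ be unbiased. Let $F(Z,t)$ be its conditional mean given $Z$ when the $O_{jb}$ are independent signs with means $t_{jb}$. This is a polynomial in $t$. By unbiasedness and \eqref{eq:slope},
\[
\E F\big(Z,(\theta_j+\epsilon X_{j,b+m})_{j,b}\big)=\gamma\epsilon\qquad\text{for every }m .
\]
Differentiate at $\epsilon=0$, average over $m$, and integrate by parts in $\theta_j$. With $\bar X_j=M^{-1}\sum_bX_{jb}$, this gives
\[
\gamma=\E\sum_j\bar X_j\frac{\partial}{\partial\theta_j}F\big(Z,(\theta_l)_{l,b}\big)=-\E_0[T\Lambda],
\qquad \Lambda=\sum_j\bar X_j\frac{\phi'(\theta_j)}{\phi(\theta_j)} .
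\]
Here $\E_0$ refers to $\epsilon=0$ and any fixed candidate. The $\bar X_j$ are centered, mutually independent, and independent of $(\theta,\xi)$. Hence $\E_0[\tau\Lambda]=0$ and $\E_0\Lambda^2\le40Jq/M$. By Cauchy--Schwarz and the bounds $J\le n/(dM)$ and $q\le6p$,
\[
\E_0(T-\tau)^2\ge\frac{\gamma^2M}{40Jq}\ge\frac{dM^2}{15360\,np}.
\]
This proves the lower bound. Part (a) matches it when $p=2^{-d-1}$.

For the NMR estimator, use the same networks with $k=d$ and the threshold for which $q=2^{-d}$. At least $n/2$ units lie in blocks, and they have $p_i^{(\cA)}(c)=2^{-dM-1}$. Let the $y_i(c)$ be independent fair signs and let all other potential outcomes be zero. The variance, averaged over these tables, is $n^{-2}\sum_i\{1/p_i^{(\cA)}(c)-1\}\ge2^{dM}/(2n)$. \qed

\subsection{Proof of Theorem~\ref{thm:mod}}

\paragraph{Upper bound.}
Put $\rho=\omega(\delta_n)>0$. Fix a pair $A,B$ and write $w=w^{AB}$. By the first-order condition in \eqref{eq:qp}, the linear function
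\[
(y,x)\mapsto\tau(y)-\tau(x)-\langle w,y^A-x^B\rangle
\]
is maximized over $\cY^2$ at $(\bar y,\bar x)$. Call its maximum $\beta$. Evaluating it at $(\pm y,0)$ and $(0,\pm y)$ shows that $\beta\ge0$, and that $\hat\tau_{AB}$ has absolute bias at most $\beta$ when either network is correct.

Write $\|\bar y^A-\bar x^B\|=t\delta_n$. By \eqref{eq:scale},
\[
0\le\beta\le\omega(t\delta_n)-\lambda t^2\delta_n^2\le\rho\{\max(1,t)-t^2\}.
\]
It follows that $t\le1$, $\beta\le\rho$ and $\|w\|\le\rho/\delta_n$. Also $|w_i|\le2\lambda=2\rho/\delta_n^2$.

Apply Lemma~\ref{lem:max} with $A=A^*$, $X_i^B=w_i^{A^*B}Y_i$ and $\ell=\log(10M)$. By \eqref{eq:sand}, $|\hat\tau-\tau|\le\rho+G$. The root mean squared error is therefore at most $7\rho/2$.

\paragraph{Lower bound.}
First fix a network and let all potential outcomes be independent fair signs. At least $n$ of the $2n$ signs in $\tau$ are unobserved. The posterior variance is thus at least $1/n$, and so $R(\cA)^2\ge1/n$.

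Now let $A,B,y,x$ attain $\omega(n^{-1/2})$. Under the first prior, the network is $A$ and the potential outcomes are independent signs with means $y/2$. The second prior uses $B$ and $x/2$. The means of $\tau$ differ by $\omega(n^{-1/2})/2$, and its variances are at most $2/n\le2R(\cA)^2$.

Given $Z$, the observed outcomes are independent signs with means $y^A/2$ or $x^B/2$. The $\chi^2$ divergence between signs with means $a$ and $b$ is $(a-b)^2/(1-b^2)$. The laws of the data therefore satisfy $\mathrm{KL}\le n\|y^A-x^B\|^2/3\le1/3$, so $\mathrm{TV}<1/2$. Lemma~\ref{lem:two} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}\label{app:closed}

The two threshold indicators of unit $i$ are increasing functions of the other units' treatments, and they are independent of $Z_i$. Increasing functions of independent variables have nonnegative covariance \citep{harris}. Hence $P_{11}>0$ and $P_{11}P_{00}\ge P_{10}P_{01}$. In particular, all four probabilities are positive when $s>0$, so \eqref{eq:closed} is well defined.

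If either network is correct, then
\[
\E[W_i(e_1)Y_i]=(1-s)y_i(e_1)+s\{y_i(e_1)+y_i(e_0)-y_i(e_0)\}=y_i(e_1).
\]
This proves (a).

Put $a=P_{11}+P_{10}$, $b=P_{11}+P_{01}$ and $P=P_{11}+P_{10}+P_{01}$. Since $ab-P_{10}P_{01}=P_{11}P$, we have $(1-s)/P_{11}=P/(ab)$. When $s>0$, we also have
\[
\frac s{P_{10}}=\frac{P_{01}}{ab},\qquad\frac s{P_{01}}=\frac{P_{10}}{ab},\qquad\frac s{P_{00}}\le\frac{P_{11}}{ab}.
\]
Consequently,
\[
|W_i|\le\frac P{ab},\qquad \E W_i^2\le(1-s)\frac P{ab}+s\frac P{ab}=\frac P{ab},\qquad\E|W_i|=1+2s\le3 .
\]
As $P/(ab)\le1/a+1/b\le2/p$, we obtain $|w_i^{AB}|\le4/p$, $\|w^{AB}\|\le\sqrt{8/p}$ and $\E|w_i^{AB}|\le6$.

Take $D=2d+1$, $\delta^2=D\ell/n$ and $\rho=\delta\sqrt{8/p}$, so that $r=5\rho/2$. The condition $r\le10$ is equivalent to $4/p\le2\rho/\delta^2$. Lemma~\ref{lem:max} and \eqref{eq:sand} now prove (b).

For (c), let $A\in\cA$ agree with $A^*$ outside a set $S$ of at most $\eta n$ rows. Then
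\[
|\hat\tau_{AB}-\tau|\le\Big|\frac1n\sum_iw_i^{AB}y_i(C_i^A)-\tau\Big|
+2\Big|\frac1n\sum_{i\in S}\big(|w_i^{AB}|-\E|w_i^{AB}|\big)\Big|+12\eta .
\]
Both averages inside the absolute values are centered and satisfy the conditions of Lemma~\ref{lem:max}. Applying \eqref{eq:sand} with $A_0=A$ gives the bound $12\eta+3r$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

For the upper bound, use Proposition~\ref{prop:closed} with $\ell=\log(10M)$ when $r\le2$. Otherwise use the estimator zero, whose squared error is at most $4$. Thus $R(\cA)^2\le\min(4,r^2)$.

For the lower bound, take $k$ and $\nu$ from Lemma~\ref{lem:bin}, and put $K=\lfloor n/(2k)\rfloor\le n/d$. Let $\cA=\{A^{\sigma_1},\dots,A^{\sigma_M}\}$, for permutations chosen below, and put
\[
\epsilon^2=\min\Big\{1,\frac{\log(1+M/2)}{Kq}\Big\},\qquad s=\epsilon^2q(1-q)\le\frac14 .
\]
Under both priors, the network is $A^{\sigma_m}$ with $m$ uniform, and the $\xi_b(v)$ are independent signs. They are fair under the first prior and have means $\epsilon(\I\{v=u\}-q)$ under the second. By \eqref{eq:slope}, the means of $\tau$ differ by at least $\epsilon/8$.

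By \eqref{eq:blocktau}, both prior variances are at most $(1+\iota)Kk^2/n^2$. Under the first prior, the expected conditional variance given $(m,Z,O)$ is $(1-q+\iota q)Kk^2/n^2$. This is at least half the previous bound, and it is at most $R(\cA)^2$. The variance condition of Lemma~\ref{lem:two} therefore holds.

Under the first prior, $O$ is uniform and independent of $Z$. The likelihood ratio of $(Z,O)$ is $M^{-1}\sum_mL_{\sigma_m}$, where $L_\sigma=\prod_b(1+\epsilon O_bX_{\sigma(b)})$. Since the $X_b$ are independent and centered,
\[
\E_0[L_\sigma L_{\sigma'}]=\E\prod_b\big(1+\epsilon^2X_{\sigma(b)}X_{\sigma'(b)}\big)
=\sum_{S\subseteq\{1,\dots,K\}}s^{|S|}\,\I\{\sigma(S)=\sigma'(S)\}.
\]
This equals $(1+s)^K$ when $\sigma=\sigma'$. Its mean over independent uniform permutations is $\sum_{j=0}^Ks^j$. If $\sigma_1,\dots,\sigma_M$ are independent and uniform, the mean of the $\chi^2$ divergence is thus at most
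\[
\frac{(1+s)^K-1}M+\frac s{1-s}\le\frac12+\frac13<1 .
\]
Fix permutations for which $\chi^2\le1$. Then $\mathrm{TV}\le1/2$, and Lemma~\ref{lem:two} gives $R(\cA)\ge\epsilon/56$. Finally, $Kq\le6np/d$ and $\log(1+M/2)\ge\frac16\log(10M)$, so
\[
R(\cA)^2\ge\frac1{56^2}\min\Big\{1,\frac{d\log(10M)}{36np}\Big\}.
\]
This is the required lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:design}}

Use block networks with the largest odd $k\le d$, $\nu=1/2$ and $K=\lfloor n/(2k)\rfloor$. All their exposure probabilities equal $1/4$ under fair coins. Put
\[
\epsilon^2=\min\Big\{\frac1{16},\frac{\log(10M)}{50K}\Big\},\qquad t=\frac{\epsilon^2K}4\le\frac{\log(10M)}{200}.
\]
For $U\in\{0,1\}^K$ with average $\bar U$, let $x_b=U_b-\bar U$. Then $\sum_bx_b=0$ and $\sum_bx_b^2\le K/4$. Given $\sigma_1,\dots,\sigma_M$, let $Q_U$ be the uniform mixture over $m$ of the laws of $K$ independent signs with means $\epsilon x_{\sigma_m(b)}$. Let $Q$ be the law of $K$ independent fair signs.

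\paragraph{Step 1: one collection that is hard for every assignment.}
We claim that the permutations can be chosen so that $\chi^2(Q_U\|Q)\le1/4$ for all $U$. We have
\[
\chi^2(Q_U\|Q)=\frac1{M^2}\sum_{m,m'}\{H(\sigma_m,\sigma_{m'})-1\},\qquad
H(\sigma,\sigma')=\prod_b\big(1+\epsilon^2x_{\sigma(b)}x_{\sigma'(b)}\big),
\]
and $0<H\le e^t$ by Cauchy--Schwarz. Fix $\sigma$ and let $\sigma'$ be uniform. We bound the mean of $H$ and then its fluctuations.

Let $a_j$ be the coefficient of $\zeta^j$ in $\prod_b(1+\zeta x_b)$. Expanding $H$ gives $\E H=\sum_{j=0}^K\epsilon^{2j}a_j^2/\binom Kj$. For complex $\zeta$,
\[
\Big|\prod_b(1+\zeta x_b)\Big|^2=\prod_b\big(1+2x_b\operatorname{Re}\zeta+|\zeta|^2x_b^2\big)\le e^{|\zeta|^2K/4}.
\]
For $j\ge1$, Cauchy's estimate on the circle $|\zeta|^2=4j/K$ gives $a_j^2\le\{eK/(4j)\}^j\le\binom Kj$. Hence $\E H-1\le\epsilon^2/(1-\epsilon^2)\le1/15$.

Let $N$ count the $b$ with $U_{\sigma(b)}=U_{\sigma'(b)}=1$. Counting the four types of factors in $H$ shows that $H=H_0e^{\beta N}$, where $H_0$ does not depend on $\sigma'$ and
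\[
\beta=\log\frac{\{1+\epsilon^2(1-\bar U)^2\}(1+\epsilon^2\bar U^2)}{\{1-\epsilon^2\bar U(1-\bar U)\}^2}\in[0,2\epsilon^2].
\]
On the possible values of $N$, the function $H$ is therefore Lipschitz with constant $L=2\epsilon^2e^t$. The variable $N$ is a sum of at most $K$ draws without replacement from a binary population. It thus satisfies $\E e^{s(N-\E N)}\le e^{s^2K/8}$ for all real $s$, by the comparison with sampling with replacement in \citet{hoeffding}. With an independent copy $(H',N')$,
\[
\E e^{s(H-\E H)}\le\E\cosh\{s(H-H')\}\le\E\cosh\{sL(N-N')\}\le e^{s^2L^2K/4}.
\]

Now let $\sigma_1,\dots,\sigma_M$ be independent and uniform, and put
\[
V_U=\frac1M\sum_m\Big[\frac1M\sum_{m'\ne m}\{H(\sigma_m,\sigma_{m'})-\E H\}\Big].
\]
Given $\sigma_m$, the terms of the inner sum are independent. Jensen's inequality over $m$ then gives $\E e^{sV_U}\le e^{s^2L^2K/(4M)}$. Summing over the $2^K$ values of $U$ and optimizing $s$ yields $\E\max_UV_U\le LK/\sqrt M=8te^t/\sqrt M$. The diagonal terms of $\chi^2$ contribute at most $(e^t-1)/M$. Therefore
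\[
\E\max_U\chi^2(Q_U\|Q)\le\frac1{15}+\frac{9te^t}{\sqrt M}
\le\frac1{15}+\frac{9\sqrt{10}}{200}\cdot\frac{\log(10M)}{(10M)^{0.495}}<\frac14,
\]
because $\log v<v^{0.495}$ for $v\ge1$. This proves the claim. Let $\cA$ consist of the corresponding networks.

\paragraph{Step 2: the priors.}
For $i$ in left block $b$, now set $y_i(c_{0v})=y_i(c_{1v})=\xi_b(v)$. All other units have zero outcomes. Then $\tau=\pm(k/n)\sum_b\{\xi_b(1)-\xi_b(0)\}$. Exactly one sign per block is observed under any assignment. A prior with fair signs thus gives $R(\cA)^2\ge Kk^2/n^2$ for every design.

Draw $m$ uniformly, and independently draw $\theta$ uniformly on $[-1/2,1/2]$. Given these, let the $\xi_b(v)$ be independent, with means $\theta/2$ under the first prior and $(\theta+\epsilon v)/2$ under the second. The conditional mean of $\tau$ does not depend on $(m,\theta)$. Its prior variances are therefore at most $2Kk^2/n^2\le2R(\cA)^2$, and its prior means differ by $kK\epsilon/(2n)\ge\epsilon/8$.

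Fix any assignment, and hence $U$. Under the second prior, the observed signs have conditional means $(\theta+\epsilon\bar U+\epsilon x_{\sigma_m(b)})/2$. Replacing $\theta+\epsilon\bar U$ by $\theta$ changes their law by at most $\epsilon\le1/4$ in total variation. The resulting law is obtained from $Q_U$ by drawing $\theta$ and then replacing each coordinate, independently with probability $1/2$, by a new sign with mean $\theta$. The same operation turns $Q$ into the law under the first prior.

The two laws given the assignment are therefore within $\frac14+\frac12\sqrt{1/4}=\frac12$ in total variation. Averaging over any design preserves this bound. Lemma~\ref{lem:two} gives $R(\cA)\ge\epsilon/56$, and $K\le n/d$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:any}}

The bound $R_2\le R(\cA)$ is immediate. For the upper bound, use estimators arbitrarily close to minimax for each pair in \eqref{eq:est}. By \eqref{eq:sand}, $(\hat\tau-\tau)^2\le\sum_B(\hat\tau_{A^*B}-\tau)^2$.

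For sharpness, let each treatment be a vector $Z_i=(Z_i^1,\dots,Z_i^M)$ of signs. Let $A^m$ be an $m$-regular network for $m=1,\dots,M$, and let a unit of degree $m$ have exposure $Z_i^m$. Take $c=1$ and $c'=-1$. The design picks a pair $\{a,b\}\subseteq\{1,\dots,M\}$ uniformly. It then draws the signs uniformly, subject to $Z_i^a=-Z_i^b$ for all $i$.

For two candidates $m\ne m'$, use the estimator $2n^{-1}\sum_i(Z_i^m+Z_i^{m'})Y_i$. Given any $\{a,b\}\ne\{m,m'\}$, it is unbiased and has variance at most $8/n$. If $\{a,b\}=\{m,m'\}$, it equals zero. Hence $R_2^2\le8/n+4/\binom M2\le24/M^2$.

For the whole collection, draw the correct index $m$ uniformly and set $y_i(v)=\xi v$ for a single fair sign $\xi$, so that $\tau=2\xi$. Reveal $\{a,b\}$ and whether it contains $m$, which happens with probability $2/M$. On that event, the parameter values $(a,\xi)$ and $(b,-\xi)$ are equally likely and produce the same data. The posterior variance is then $4$. Thus $R(\cA)^2\ge8/M\ge MR_2^2/3$. \qed

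\end{document}
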